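\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\baselineskip16pt
\title{Charged Brownian particle in a non-uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a charged Brownian particle in an arbitrary bounded magnetic field, we
enclose the phase-space transition density at all times between two Gaussians
with optimal diffusion coefficients. The explicit constant-field density is
shown to be asymptotically exact whenever the deviation of the field from a
constant has vanishing mean square at large scales.
\end{abstract}

\section{Motivation}

The Langevin description of a charge diffusing across a magnetic field goes
back to plasma physics \cite{Tay}, \cite{Kur}. For a constant field the process
is Gaussian, and Czopnik and Garbaczewski \cite{CG} computed its phase-space
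transition density in closed form. Their formula shows how inertial motion turns
into diffusion, with the Einstein coefficient $D=k_BT/m\beta$ reduced across the
field to $D_B=D\beta^2/(\beta^2+\omega_c^2)$. Here $\beta$ is the friction
coefficient and $\omega_c$ the Larmor frequency. Later exact solutions
\cite{SL}, \cite{JR} admit further forces but keep the magnetic field uniform.
Once the field depends on position, the process is no longer Gaussian. That case
has been studied in the small-mass limit \cite{VBS}, \cite{CWZ} and with regard
to relaxation on a torus \cite{Kar}.

The natural substitute for a closed formula is a two-sided Gaussian estimate,
as in the theory of Nash and Aronson \cite{Nash}, \cite{Aro}. For kinetic
equations such estimates are known on bounded time intervals \cite{LPP},
\cite{CMPZ}, and for the frictionless equation \cite{DN}, which has no diffusive
regime. For large times the closest work is that of Gaddy, who treats variable
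friction and a bounded potential, without a Lorentz force. He gives an upper
bound with a non-optimal exponent \cite{G1} and, for periodic coefficients,
Gaussian asymptotics in an averaged $L^2$ sense \cite{G2}. We know of no
large-time lower bound that covers a non-uniform magnetic field.

Our purpose is to extend the result of \cite{CG} to \emph{every bounded
measurable field}, with no smallness, smoothness or periodicity assumed.
Eqs.~(\ref{short}) and (\ref{main}) bound the transition density from both sides
for all times, positions and velocities. At large times the upper bound is
governed by $D$ and the lower one by $D_B$ at the maximal field strength, and
neither coefficient can be improved. Eq.~(\ref{local}) then bounds the relative
error of the formula of \cite{CG} in a non-uniform field.

\section{Velocity-space process - the inertial regime}

The Langevin equation is $\dot u=-\beta u+\frac{q_e}{mc}\,u\times B(t,x)+A(t)$,
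with a white noise $A$ of intensity $2\beta k_BT/m$. We take $\beta^{-1}$ and
$(k_BT/m)^{1/2}$ as the units of time and velocity, so that $D=1$. The process
$Z=(X,U)$ in $\mathbb{R}^d\times\mathbb{R}^d$ then solves
\begin{equation}
dX=U\,dt,\qquad dU=-U\,dt+\Omega(t,X)U\,dt+\sqrt2\,dW . \label{sde}
\end{equation}
Here $d=3$, or $d=2$ for motion in a plane perpendicular to the field. The
matrix $\Omega$ is antisymmetric, with operator norm $|\omega_c|/\beta$, where
$\omega_c=q_e|B|/mc$. Our only hypothesis is that $\Omega$ is a Borel function
with
\[
\|\Omega(t,x)\|\le K .
\]
Static fields are the case of physical interest, since (\ref{sde}) contains no
induced electric field. Time dependence is allowed because we shall need moving
frames.

Positive constants $C$, $c$ may change from line to line. They depend only on
$d$, $K$ and auxiliary parameters such as $\varepsilon$, $t_0$, $M$ that are
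fixed beforehand. The class of fields is translation invariant, so estimates
stated for the initial time $0$ hold for any initial time. We assume for now
that $\Omega$ is smooth with bounded derivatives, and remove this assumption in
Section 4.3. Phase-space points are written $z=(x,u)$ for the initial one,
$z'=(y,v)$ for the final one and $\zeta=(\xi,\eta)$ for an intermediate one. We
put $\bar z=(x,-u)$.

The speed does not feel the field. Indeed, the solution of
$\dot O=\Omega(t,X_t)O$, $O_0=I$, is orthogonal, and $O^TU$ is a free
Ornstein-Uhlenbeck process driven by the Wiener process $\int O^TdW$. Gaussian
integration therefore gives
\begin{equation}
\E|U_t|^2\le d+e^{-2t}|u|^2,\qquad
\E\, e^{\frac25|U_t|^2}\le5^{d/2}\exp\left(2e^{-2t}|u|^2\right). \label{speed}
\end{equation}
For $V=(1+|U|^2)^{1/2}$, It\^o's formula yields $dV\le(d+1-V)\,dt+d\mathcal M$,
where $\mathcal M$ is a martingale with quadratic variation at most $2t$. Hence
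$|X_t-x|\le\int_0^tV\,ds\le|u|+(d+1)t+\mathcal M_t$, and for $\lambda\ge0$
\begin{equation}
\E\, e^{\lambda|X_t-x|}\le\exp\left(\lambda|u|+\lambda(d+1)t+\lambda^2t\right).
\label{ball}
\end{equation}

Let $\gamma(\eta)=(2\pi)^{-d/2}e^{-|\eta|^2/2}$ be the Maxwell density and
$d\mu=\gamma(\eta)\,d\xi\,d\eta$. Norms $\|\cdot\|_p$ refer to $\mu$. A density
$f$ relative to $\mu$ obeys the Kramers equation
\begin{equation}
\partial_tf=(\Delta_\eta-\eta\cdot\nabla_\eta)f-\eta\cdot\nabla_\xi f
-\Omega\eta\cdot\nabla_\eta f . \label{kramers}
\end{equation}
The first operator on the right is symmetric in $L^2(\mu)$ and the other two are
antisymmetric. The substitution $(t,\eta)\to(-t,-\eta)$ turns (\ref{kramers})
into the backward equation of the \emph{reversed process}, which is (\ref{sde})
with the admissible field $\check\Omega(t,x)=-\Omega(-t,x)$.

For smooth compactly supported data, solutions of these equations have Gaussian
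decay together with their derivatives. The reason is that, on a bounded time
interval, the derivatives of the flow of (\ref{sde}) grow at most exponentially
in $|u|+\sup|W|$, while $|z|$ is at most a multiple of $|Z_t|+\sup|W|$. This
justifies the integrations by parts below, and the resulting inequalities extend
to general data by density. In particular $\mu$ is invariant, and the transition
operators of the two processes are adjoint up to the velocity flip.

By Girsanov's theorem for drifts of linear growth \cite{KS}, the law of $Z$ on
$[0,t]$ is equivalent to that of the process with $U=u+\sqrt2\,W$. The latter has
Kolmogorov's transition density \cite{Kol}
\[
g_t(z,z')=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^de^{-Q},\qquad
Q=\frac{|v-u|^2}{4t}+\frac3{t^3}\Big|y-x-\frac t2(u+v)\Big|^2 .
\]
Thus $Z_t$ has a density, and we fix a version of it as follows. For $s<r<t$,
let $f$ be the $\mu$-density at time $r$ of the process started from $z$ at time
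$s$. Let $\check f$ be the $\mu$-density at time $-r$ of the reversed process
started from $\bar z'$ at time $-t$. We set
\begin{equation}
k(s,z;t,z')=\int f(\zeta)\check f(\bar\zeta)\,d\mu(\zeta),\qquad
P(z',t|z,s)=\gamma(v)\,k(s,z;t,z'). \label{kernel}
\end{equation}
By adjointness, $k$ does not depend on $r$, and $P$ is a transition density that
satisfies the Chapman-Kolmogorov identity at every point. Moreover
$k(s,z;t,z')=\check k(-t,\bar z';-s,\bar z)$. Every estimate of $k$ in the final
point thus has a counterpart in the initial point, a fact we call
\emph{reversal}.

For short times we compare $P$ with $g_t$. Let $\E^*$ denote expectation for the
process with $U=u+\sqrt2\,W$. The Girsanov density on $[0,t/2]$ is
$\mathcal D=\exp(\int b\cdot dW-\frac12\int|b|^2ds)$, where
$b=(\Omega-I)U/\sqrt2$. We have $\int|b|^2ds\le Ct(|u|^2+\sup_{s\le t}|W_s|^2)$.
For any fixed real $n$ and all small $t$, the Cauchy-Schwarz inequality gives
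\[
\E^*\mathcal D^n\le\Big(\E^*\exp\Big[(2n^2-n)\int|b|^2ds\Big]\Big)^{1/2}
\le Ce^{Ct|u|^2}.
\]
The same bound holds for $\mathcal D'=\mathcal D\,e^{(|U_{t/2}|^2-|u|^2)/2}$,
because $|U|^2-|u|^2=2\sqrt2\,u\cdot W+2|W|^2$.

Put $g_1(\zeta)=g_{t/2}(z,\zeta)$ and
$g_2(\zeta)=g_{t/2}(\zeta,z')=g_{t/2}(\bar z',\bar\zeta)$. Let
$F_1(\zeta)=\E^*[\mathcal D\,|\,Z_{t/2}=\zeta]$, and let $F_2(\zeta)$ be the
analogous conditional mean of $\mathcal D'$ for the reversed field and paths from
$\bar z'$ to $\bar\zeta$. Define
\[
I_\pm=\int(F_1F_2)^{\pm1}g_1g_2\,d\zeta .
\]
Then (\ref{kernel}) reads $P(z',t|z,0)=I_+$. Fix $\varepsilon\in(0,1)$ and
$n=2/\varepsilon$. The conditional Jensen inequality and the bound
$g_1,g_2\le Ct^{-2d}$ show that
$\int F_i^{\pm n}g_1g_2\,d\zeta\le Ct^{-2d}e^{Ct(|u|^2+|v|^2)}$. Since
$\int g_1g_2\,d\zeta=g_t$, H\"older's inequality with exponents $n$, $n$,
$1/(1-\varepsilon)$ gives
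\[
I_\pm\le Ct^{-2d\varepsilon}g_t^{1-\varepsilon}e^{Ct(|u|^2+|v|^2)} .
\]
Also $I_+I_-\ge g_t^2$. Hence there is $t_\varepsilon\in(0,1]$, depending only on
$d,K,\varepsilon$, such that for $0<t\le t_\varepsilon$
\begin{equation}
c\,e^{-(1+\varepsilon)Q-Ct(|u|^2+|v|^2)}\le t^{2d}P(z',t|z,0)\le
C\,e^{-(1-\varepsilon)Q+Ct(|u|^2+|v|^2)} . \label{short}
\end{equation}

One consequence will be needed. Take $\varepsilon=\frac12$ and use
$|v|^2\le\frac{11}{10}|u|^2+11|v-u|^2$. For every small enough fixed $\sigma$ we
get $k(0,z;\sigma,z')\le C_\sigma e^{\frac35|u|^2}$. As $k$ has unit mass,
$\|k(0,z;\sigma,\cdot)\|_3\le C_\sigma e^{\frac25|u|^2}$. We apply this on
$[t-\sigma,t]$ and average over $Z_{t-\sigma}$, using Minkowski's inequality and
(\ref{speed}). For any fixed $t_0>0$ the result is
\begin{equation}
\|k(0,z;t,\cdot)\|_3\le C\exp\left(Ce^{-2t}|u|^2\right),\qquad t\ge t_0 .
\label{L3}
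\end{equation}

\section{Spatial process - the diffusive regime}

The Girsanov comparison deteriorates as $t$ grows, so we turn to energy
estimates. The first one adapts the hypocoercivity method of \cite{DMS},
\cite{Bou}. For a solution of (\ref{kramers}) put
\[
\rho=\int f\gamma\,d\eta,\qquad \jmath=\int\eta f\gamma\,d\eta,\qquad
\Sigma=\int(\eta\otimes\eta-I)f\gamma\,d\eta .
\]
By the Gaussian Poincar\'e inequality, the $L^2$ norms of $f-\rho$, $\jmath$ and
$\Sigma$ are at most $C\|\nabla_\eta f\|_2$. The moment equations are
\[
\partial_t\rho=-\operatorname{div}\jmath,\qquad
\partial_t\jmath=-\nabla\rho-\operatorname{div}\Sigma-(I-\Omega)\jmath .
\]
Let $\psi=(1-\Delta)^{-1}\rho$ and
$\mathcal E=\langle\nabla\rho,\nabla\psi\rangle
=\|\nabla\psi\|_2^2+\|\nabla^2\psi\|_2^2$. Then
$\frac d{dt}\|f\|_2^2=-2\|\nabla_\eta f\|_2^2$, and
\begin{align*}
\frac d{dt}\langle\jmath,\nabla\psi\rangle
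&=-\mathcal E+\langle\Sigma,\nabla^2\psi\rangle
-\langle(I-\Omega)\jmath,\nabla\psi\rangle
+\langle\operatorname{div}\jmath,(1-\Delta)^{-1}\operatorname{div}\jmath\rangle\\
&\le-\tfrac12\mathcal E+C\|\nabla_\eta f\|_2^2 .
\end{align*}
For a small $c_0$, the quantity $Y=\|f\|_2^2+c_0\langle\jmath,\nabla\psi\rangle$
is therefore comparable to $\|f\|_2^2$ and satisfies
$\dot Y\le-c(\mathcal E+\|\nabla_\eta f\|_2^2)$.

Splitting the Fourier integral of $\rho$ at a wave number $\lambda\le1$ gives
$\|\rho\|_2^2\le C\lambda^d\|f_0\|_1^2+2\lambda^{-2}\mathcal E$. Hence
$\dot Y+c_1\lambda^2Y\le C\lambda^{d+2}\|f_0\|_1^2$ for some $c_1>0$. We choose
$\lambda^2=t_*/(t+t_*)$ with $t_*=d/c_1$, multiply by $(t+t_*)^d$ and integrate,
to obtain
\begin{equation}
\|f_t\|_2\le Ct^{-d/4}\left(\|f_0\|_1+\|f_0\|_2\right). \label{nash}
\end{equation}

The second estimate uses the exponential weights of Davies \cite{Dav}, cf.\
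\cite{G1} for the kinetic setting. For $a\in\mathbb{R}^d$ let
$N(t,a)=\|e^{a\cdot\xi}f_t\|_2$. In the derivative of $N^2$ the magnetic term
drops out. The transport term gives $2\int(a\cdot\eta)f^2e^{2a\cdot\xi}d\mu$,
which we integrate by parts in $\eta$. Thus
\begin{equation}
\frac d{dt}N^2=\int\left(-2|\nabla_\eta f|^2+4f\,a\cdot\nabla_\eta f\right)
e^{2a\cdot\xi}d\mu\le2|a|^2N^2 . \label{davies}
\end{equation}

We combine the two estimates by repeated interpolation, in the spirit of
\cite{HS}. Let $f_t=k(0,z;t,\cdot)$ with $x=0$, and let $t\ge t_0$, where
$t_0\in(0,1]$. Fix $\theta\in(\frac12,1)$ and $L\ge4$, and put
\[
s_j=L^{-j}t,\qquad a_j=\theta^{-j}a,\qquad 0\le j\le J .
\]
Here $J$ is the least positive integer with $L^J\ge\sqrt t$, so that
$\sqrt{t_0t}/L\le s_J\le\sqrt t$. For $s\ge s_J$ we have $e^{-s}\le C/t$. We use
(\ref{L3}), the inequality $\|f\|_2\le\|f\|_3^{3/4}$ for probability densities,
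and (\ref{nash}) on $[s/2,s]$. They give a number $A=Ce^{C|u|^2/t}$ with
\[
\|f_s\|_3^{3/4}\le A,\qquad N(s,0)\le As^{-d/4}\qquad(s\ge s_J).
\]
Let $n_j=\log\big(s_j^{d/4}N(s_j,a_j)/A\big)$. H\"older's inequality gives
$N(s_j,a_j)\le N(s_j,a_{j+1})^\theta N(s_j,0)^{1-\theta}$. Together with
(\ref{davies}) on $[s_{j+1},s_j]$, this implies
\[
n_j\le\theta\left(n_{j+1}+|a_{j+1}|^2s_j+\tfrac d4\log L\right).
\]
Summing the geometric series, we find
\[
n_0\le\frac{|a|^2t}{\theta-1/L}+C+\theta^Jn_J .
\]
For the last term we use $N(s,a)^4\le\|f_s\|_3^3\,\E e^{4a\cdot X_s}$, the bound
(\ref{ball}) and $\log s_J\le J\log L$. They yield
\[
\theta^Jn_J\le\tfrac d4\,\theta^JJ\log L+|a|\big(|u|+(d+1)\sqrt t\,\big)
+\frac{4|a|^2t}{\theta L}.
\]
The first term on the right is bounded, and the second is at most
$\frac\varepsilon2|a|^2t+C+C|u|^2/t$. We now take $\theta$ close to $1$ and $L$
large, depending on $\varepsilon$, and restore $x$. For all $t\ge t_0$ and all
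$a$,
\begin{equation}
\big\|e^{a\cdot(\xi-x)}k(0,z;t,\cdot)\big\|_2\le
Ct^{-d/4}\exp\left((1+\varepsilon)|a|^2t+C|u|^2/t\right). \label{weighted}
\end{equation}

This controls the displacement. For $t\ge1$ take $\lambda=(\sqrt t+|u|)/t$, and
sum (\ref{weighted}) over $a=\pm2\sqrt d\,\lambda e_i$, where $e_i$ are the
coordinate vectors. With $x=0$ we get
\[
\E\,e^{\lambda|X_t|}\le\|e^{2\lambda|\xi|}f_t\|_2\,\|e^{-\lambda|\xi|}\|_2
\le Ce^{C\lambda^2t}.
\]
So $|X_t|-C\lambda t$ has an exponential tail on the scale $1/\lambda\le\sqrt t$.
For $t\le1$ we use (\ref{speed}) instead. In either case
\begin{equation}
\E|X_t-x|^2\le C\left(t+|u|^2\right). \label{moment}
\end{equation}

\section{Phase-space process}

\subsection{Upper bound}

We multiply (\ref{kernel}), taken at the midpoint of $[0,t]$, by
$e^{a\cdot(y-x)}=e^{a\cdot(\xi-x)}e^{-a\cdot(\xi-y)}$. The Cauchy-Schwarz
inequality, with (\ref{weighted}) for both processes, gives
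\[
e^{a\cdot(y-x)}k(0,z;t,z')\le
Ct^{-d/2}\exp\left((1+\varepsilon)|a|^2t+C(|u|^2+|v|^2)/t\right).
\]
The choice $a=(y-x)/(2(1+\varepsilon)t)$ shows that for $t\ge t_0$
\begin{equation}
k(0,z;t,z')\le Ct^{-d/2}\exp\Big(-(1-\varepsilon)\frac{|y-x|^2}{4t}
+C\,\frac{|u|^2+|v|^2}t\Big). \label{upper}
\end{equation}

\subsection{Lower bound at diffusive distances}

Our next aim is to show that, for any fixed $M_0$ and $t_0$,
\begin{equation}
k(0,z;t,z')\ge ct^{-d/2}\quad\text{if}\quad
t\ge t_0,\ \ |y-x|\le M_0\sqrt t,\ \ |u|,|v|\le M_0 . \label{near}
\end{equation}
For $t$ in a bounded interval this follows by composing the lower bound in
(\ref{short}) a bounded number of times. We may thus take $t$ large. We borrow
Nash's idea of studying the logarithm of the density \cite{Nash}, \cite{FS}.
Since (\ref{kramers}) dissipates no spatial gradient, we work with the increments
of that logarithm along trajectories.

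Put $y=0$ and $R=\sqrt t$, and fix a step $\sigma\le1$ for which (\ref{short})
holds with $\varepsilon=\frac12$. For $0\le j\le n=\lfloor t/(3\sigma)\rfloor$
let
\[
s_j=t/3+j\sigma,\qquad\varphi_j(\zeta)=R^dk(s_j,\zeta;t,z').
\]
The Chapman-Kolmogorov identity says that
$\E[\varphi_{j+1}(Z_{s_{j+1}})\,|\,Z_{s_j}]=\varphi_j(Z_{s_j})$.

Consider the box $\mathcal B=[-m,m)^d\times\{|\eta|\le M\}$ with
$m=\lceil MR\rceil$. By (\ref{speed}), (\ref{moment}) and reversal, we can fix
$M$ so that both probability densities $k(0,z;s_j,\cdot)$ and
$k(s_j,\cdot\,;t,z')$ give $\mathcal B$ a mass of at least $\frac34$, for every
$j$. By (\ref{upper}) both are at most $CR^{-d}$ on $\mathcal B$. Since
$\mu(\mathcal B)\le CR^d$, there is $c_2\in(0,1)$ with
\begin{equation}
\mu\left(\mathcal B\cap\{\varphi_j\ge c_2\}\right)\ge c_2R^d
\qquad\text{for all }j. \label{good}
\end{equation}

Now start the process at time $0$ from the law $\nu$ obtained by normalizing
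$\mu$ on the set $\{|\xi|\le M'R\}$. The $\mu$-density of $Z_{s_j}$ at $\zeta$ is
the probability that the reversed process from $\bar\zeta$ ends in that set,
divided by the measure of the set. By (\ref{moment}), for a large fixed $M'$ this
density is at least $cR^{-d}$ on $\mathcal B$.

Let $\Lambda\in[1,t]$ be a parameter. The constants below do not depend on it.
Define
\[
h_j=e^{-\Lambda}+\min(\varphi_j,1),\qquad
\Delta_j=\log h_{j+1}(Z_{s_{j+1}})-\log h_j(Z_{s_j}).
\]
Concavity of $\min(\cdot,1)$ implies $\E_\nu e^{\Delta_j}\le1$. With
$\Psi(r)=e^r-1-r\ge0$ we obtain, by telescoping,
\[
\sum_{j<n}\E_\nu\Psi(\Delta_j)\le-\sum_{j<n}\E_\nu\Delta_j\le2\Lambda .
\]
We fix an index $j<n$ with $\E_\nu\Psi(\Delta_j)\le2\Lambda/n\le C\Lambda/R^2$.
From $\Psi(r)\ge\frac13\min(r^2,|r|)$ it follows that
$|r|\le\theta+3\Psi(r)/\theta$ for $0<\theta\le1$. Taking
$\theta=\sqrt\Lambda/R$, we get
\begin{equation}
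\E_\nu|\Delta_j|\le C\sqrt\Lambda/R . \label{incr}
\end{equation}

Divide $\mathcal B$ into cells $\mathcal B_i=(i+[0,1)^d)\times\{|\eta|\le M\}$,
$i\in\{-m,\dots,m-1\}^d$. Let $b_i$ be the $\mu$-average of $\log h_{j+1}$ over
$\mathcal B_i$. If $|i-i'|\le1$, then (\ref{short}) shows that, under $\nu$, the
pair $(Z_{s_j},Z_{s_{j+1}})$ has $\mu\otimes\mu$-density at least $cR^{-d}$ on
$\mathcal B_i\times\mathcal B_{i'}$. So (\ref{incr}) implies
\[
\sum_{|i-i'|\le1}\int_{\mathcal B_i}|\log h_j-b_{i'}|\,d\mu
\le CR^{d-1}\sqrt\Lambda .
\]
Comparing the terms $(i,i)$ and $(i,i')$, we see that
$\sum_{|i-i'|=1}|b_i-b_{i'}|\le CR^{d-1}\sqrt\Lambda$. Let $\bar b$ be the mean
of the $b_i$. Averaging over one coordinate at a time gives the discrete
Poincar\'e inequality
$\sum_i|b_i-\bar b|\le2m\sum_{|i-i'|=1}|b_i-b_{i'}|$. Consequently
\begin{equation}
\int_{\mathcal B}|\log h_j-\bar b|\,d\mu\le CR^d\sqrt\Lambda . \label{osc}
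\end{equation}
On the set in (\ref{good}) we have $\log h_j\ge\log c_2$, and so
$\bar b\ge-C\sqrt\Lambda$.

We return to the process started from $z$. At time $s_j$ it lies in $\mathcal B$
with probability at least $\frac34$, and its density there is at most $CR^{-d}$.
By (\ref{osc}) and Markov's inequality, there is a constant $C_2$ such that
$\log h_j(Z_{s_j})\ge-C_2\sqrt\Lambda$ with probability at least $\frac12$.
Therefore
\[
R^dk(0,z;t,z')=\E\,\varphi_j(Z_{s_j})\ge
\tfrac12\big(e^{-C_2\sqrt\Lambda}-e^{-\Lambda}\big).
\]
For $\Lambda=(C_2+1)^2$ the right side is a positive constant. This proves
(\ref{near}).

\subsection{Moving frames and the two-sided estimate}

To reach arbitrary endpoints we steer the process and pay the entropy cost, as
in control-theoretic proofs of lower bounds, cf.\ \cite{DM}. The useful feature
here is that our class of fields is preserved by a moving frame.

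Let $\chi$ be a smooth path on $[0,s]$. Let $\tilde Z$ solve (\ref{sde}) in the
field $\Omega(r,\cdot+\chi(r))$, starting from $z-(\chi(0),\dot\chi(0))$. Then
$\tilde Z+(\chi,\dot\chi)$ starts from $z$ and solves (\ref{sde}) in the original
field, with the extra force $\ddot\chi+(I-\Omega)\dot\chi$. By Girsanov's theorem
its law $\mathbb Q$ has, with respect to the law $\mathbb P$ of $Z$, the relative
entropy
\begin{equation}
\mathcal H=\frac14\,\E_{\mathbb Q}\int_0^s
|\ddot\chi+(I-\Omega)\dot\chi|^2dr . \label{entropy}
\end{equation}
For a positive functional $F$, Jensen's inequality gives
\begin{equation}
\log\E_{\mathbb P}F\ge\E_{\mathbb Q}\log F-\mathcal H . \label{jensen}
\end{equation}
The choice $F=1+1_E/\mathbb P(E)$ shows that $\mathbb Q(E)\ge\frac12$ implies
$\mathbb P(E)\ge\frac14e^{-2\mathcal H}$.

Let $t\ge t_0$, $y=0$ and $s=t/3$. The Chapman-Kolmogorov identity can be written
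as
\begin{equation}
k(0,z;t,z')=\E\,k(s,Z_s;2s,Z'), \label{three}
\end{equation}
where $Z'=(X',U')$ is independent of $Z_s$ and has the $\mu$-density
$k(2s,\cdot\,;t,z')$. Take a smooth function $\vartheta$ equal to $1$ near $0$
and to $0$ on $[1,\infty)$, and put
\[
\chi(r)=x\,\vartheta(r/s)+ur\,\vartheta(3r/t_0).
\]
Then $\tilde Z_0=0$, $\chi(s)=\dot\chi(s)=0$ and
$\mathcal H\le C(|x|^2/t+|u|^2)$. By (\ref{speed}) and (\ref{moment}) for
$\tilde Z$, the event $E=\{|X_s|\le M\sqrt t,\ |U_s|\le M\}$ has
$\mathbb Q(E)\ge\frac12$ for a fixed $M$. Hence
$\mathbb P(E)\ge ce^{-C(|x|^2/t+|u|^2)}$. By reversal, the corresponding event
for $Z'$ has probability at least $ce^{-C|v|^2}$. On these two events we insert
(\ref{near}) into (\ref{three}). For general $y$ this gives
\[
k(0,z;t,z')\ge ct^{-d/2}\exp\left(-C\left(|y-x|^2/t+|u|^2+|v|^2\right)\right).
\]

As $t_0$ was arbitrary, we may insert this bound into (\ref{three}) once more and
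apply Jensen's inequality. By (\ref{speed}), (\ref{moment}) and reversal,
\[
\E\left(|X'-X_s|^2/t+|U_s|^2+|U'|^2\right)\le
C+C\left(|y-x|^2+|u|^2+|v|^2\right)/t .
\]
The velocity terms thus acquire a factor $1/t$, and for $t\ge t_0$
\begin{equation}
k(0,z;t,z')\ge ct^{-d/2}\exp\left(-C\left(|y-x|^2+|u|^2+|v|^2\right)/t\right).
\label{rough}
\end{equation}

The optimal coefficient comes from a uniformly moving frame. Now let
$s=t/(1+\varepsilon)$, $w=(y-x)/s$ and $\chi(r)=x+rw$. Antisymmetry gives
$|(I-\Omega)w|^2=|w|^2+|\Omega w|^2$, so by (\ref{entropy})
\[
\mathcal H\le\tfrac14(1+K^2)|w|^2s=(1+\varepsilon)(1+K^2)\frac{|y-x|^2}{4t}.
\]
We use (\ref{jensen}) with $F=k(s,Z_s;t,z')$, whose $\mathbb P$-mean is
$k(0,z;t,z')$. Under $\mathbb Q$ we have $X_s-y=\tilde X_s$ and
$U_s=\tilde U_s+w$, where $\tilde Z_0=(0,u-w)$. Applying (\ref{rough}) on
$[s,t]$, and (\ref{speed}), (\ref{moment}) to $\tilde Z$, we get
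\[
\E_{\mathbb Q}\log F\ge\log\big(ct^{-d/2}\big)-C\left(|u|^2+|v|^2+|w|^2\right)/t .
\]
The last two displays give the lower bound in (\ref{main}) below.

It remains to drop smoothness. For a Borel field, Girsanov's theorem provides a
weak solution of (\ref{sde}), unique in law. Mollification gives smooth fields
$\Omega_n\to\Omega$ almost everywhere, with $\|\Omega_n\|\le K$. The entropy of
the path law for $\Omega$ relative to that for $\Omega_n$ is
$\frac14\E\int|(\Omega-\Omega_n)(r,X_r)U_r|^2dr$. It tends to $0$, because each
$X_r$ has a density. By Pinsker's inequality the densities $f$ and $\check f$ in
(\ref{kernel}) converge in $L^1(\mu)$. By (\ref{L3}) they converge in $L^2(\mu)$
as well. So the kernels converge at every point to a transition density for
$\Omega$, which inherits our bounds. We have reached the main result.

\medskip
{\it Let $\Omega$ be any antisymmetric Borel field with $\|\Omega\|\le K$, and
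let $\varepsilon\in(0,1)$. There are $t_\varepsilon\in(0,1]$ and $c,C>0$,
depending only on $d,K,\varepsilon$, with the following property. For all
$z=(x,u)$ and $z'=(y,v)$, the bounds (\ref{short}) hold when
$0<t\le t_\varepsilon$, and for all $t\ge t_\varepsilon$
\begin{multline}
c\,\exp\Big(-(1+\varepsilon)\frac{(1+K^2)|y-x|^2}{4t}
-C\,\frac{|u|^2+|v|^2+|y-x|^2/t^2}{t}\Big)\\
\le\frac{t^{d/2}P(z',t|z,0)}{\gamma(v)}\le
C\exp\Big(-(1-\varepsilon)\frac{|y-x|^2}{4t}+C\,\frac{|u|^2+|v|^2}{t}\Big).
\label{main}
\end{multline}}

In physical units the leading exponents are $|y-x|^2/4D_Bt$ and $|y-x|^2/4Dt$,
where $D_B=D\beta^2/(\beta^2+\sup\omega_c^2)$. Both are optimal in our class. To
see this, take a constant field of norm $K_0\le K$, velocities $u=v=0$, and a
displacement of length $t^{3/4}$ across the field. As $t\to\infty$, the explicit
density of \cite{CG} has the exponent $-(1+K_0^2+o(1))|y-x|^2/4t$. The cases
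$K_0=K$ and $K_0=0$ attain the two bounds.

The terms $|u|^2/t$ are also necessary. For $\Omega=0$ and $|u|=t^{3/4}$, the
Gaussian is centred at $y=x+(1-e^{-t})u$. Without those terms the upper bound
would fail at that centre, and the lower bound at $y=x$. Reversal gives the same
conclusion for $|v|^2/t$.

In particular, no bounded field can trap the particle or make its diffusion
anomalous. By (\ref{moment}) and (\ref{main}), $ct\le\E|X_t-x|^2\le Ct$ for
$t\ge1+|u|^2$. The mean total time spent in a ball is always infinite for $d=2$
and always finite for $d=3$.

\subsection{Nearly uniform fields}

Finally we ask when the constant-field formula itself remains valid. Let
$\Omega_0$ be a constant antisymmetric matrix with $\|\Omega_0\|\le K$. Its
transition density $P_0=\gamma k_0$ is the Gaussian computed in \cite{CG}, and
$\E_0$ denotes the corresponding expectation. We measure the non-uniformity on
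the diffusive scale by
\begin{equation}
\delta=\delta(t,x)=t^{-1-d/2}\int_0^t\!\!\int
\|\Omega(s,\xi)-\Omega_0\|^2e^{-|\xi-x|/\sqrt t}\,d\xi\,ds . \label{delta}
\end{equation}
This quantity converges under mollification, so we may again take $\Omega$
smooth.

We first show that the process forgets its starting point. Harris' theorem, in
the form of \cite[Theorem 1.3]{HM}, contains the following statement. Suppose
that a Markov kernel $T$ satisfies $TV\le\frac12V+b$ for a function $V\ge0$, and
that $T(z,\cdot)\ge c\nu$ on $\{V\le5b\}$ for a probability measure $\nu$. Then
$T$ contracts the distance $\int(1+\kappa V)\,d|\pi-\pi'|$ between probability
measures by a factor less than $1$. Both this factor and $\kappa>0$ depend only
on $b$ and $c$.

Take $V(z)=|x|+|u|$. By (\ref{speed}) and (\ref{moment}) there is $b\ge1$ with
$\E[V(Z_{s'})\,|\,Z_s]\le b\,(V(Z_s)+\sqrt{s'})$ whenever $s'\ge\max(s,1)$ and
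$s\ge0$. For $\ell\ge1$ put $s_j=(2b)^{2j}\ell^2$. Each step of the chain
$Z_{s_j}/\sqrt{s_j}$ then satisfies the first hypothesis. By (\ref{rough}) it
satisfies the second one uniformly in $j$ and $\ell$, where $\nu$ is the rescaled
and normalized restriction of $\mu$ to $\{|\xi|\le\sqrt{s_j},\ |\eta|\le1\}$. We
iterate the contraction and recall that the total variation distance never
increases. If two initial laws both give $V$ a mean of at most $M\ell$, then
their evolutions satisfy
\begin{equation}
\|\pi_t-\pi'_t\|_{TV}\le C(\ell^2/t)^{\alpha},\qquad t\ge\ell^2, \label{forget}
\end{equation}
with $\alpha\in(0,1]$ depending only on $d$ and $K$.

Now let $t\ge1$, $x=0$, $|y|\le M\sqrt t$ and $|u|,|v|\le M$. Put
\[
h=(\delta+1/t)^{1/(d+2)^2},\qquad\ell=h\sqrt t,\qquad\tau=h^{2d+4}t .
\]
By (\ref{main}) the ratio $P/P_0$ is bounded. It therefore suffices to treat
small $h$, in which case $t$ is large and $1\le\tau\le\ell^2\le t/2$. Let
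$F(\xi)=\ell^{-d}F_*((\xi-y)/\ell)$, where $F_*$ is a fixed smooth probability
density supported in the unit ball. We have
\[
k(0,z;t,z')-\E F(X_t)=\int k(0,z;t/2,\bar\zeta)\,(\pi-\pi')(d\zeta).
\]
Here $\pi$ and $\pi'$ are the laws, after a time $t/2$, of the reversed process
started from $\bar z'$ and from $F\mu$. By (\ref{forget}), centred at $y$, their
distance is at most $Ch^{2\alpha}$. By (\ref{upper}) the integrand is at most
$Ct^{-d/2}e^{|\eta|^2/5}$. The Cauchy-Schwarz inequality and (\ref{speed}) then
give
\begin{equation}
|k(0,z;t,z')-\E F(X_t)|\le Ct^{-d/2}h^\alpha . \label{smooth}
\end{equation}
The same holds for $k_0$ and $\E_0$.

To compare the two averages, let $G(s,\zeta)=\E_0[F(X_t)\,|\,Z_s=\zeta]$. In the
constant field, $X_t$ is the sum of $\xi+\int_0^{t-s}e^{(\Omega_0-I)r}\eta\,dr$
and a Gaussian vector independent of $\zeta$. So $G$ is smooth, with
$|\nabla G|\le C\ell^{-d-1}$. With $f_s=k(0,z;s,\cdot)$, It\^o's formula gives
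\begin{multline*}
\E F(X_t)-\E_0F(X_t)=\big[\E G(\tau,Z_\tau)-\E_0G(\tau,Z_\tau)\big]\\
+\int_\tau^t\!\!\int f_s\,(\Omega-\Omega_0)\eta\cdot\nabla_\eta G\,d\mu\,ds .
\end{multline*}
By (\ref{speed}) and (\ref{moment}), the bracket is at most
$C\ell^{-d-1}\sqrt\tau=Ct^{-d/2}h$ in absolute value.

In the last term we integrate by parts in $\eta$. The Hessian of $G$ drops out by
antisymmetry, and the integrand becomes
$(\Omega-\Omega_0)\nabla_\eta f_s\cdot\nabla_\eta G$. The identity in
(\ref{davies}) implies
\[
\frac d{ds}N^2+\int|\nabla_\eta f_s|^2e^{2a\cdot\xi}d\mu\le4|a|^2N^2 .
\]
We integrate this over $[\tau,t]$, sum over $a=\pm\frac12\sqrt{d/t}\,e_i$ and use
(\ref{weighted}), to find
\[
\int_\tau^t\!\!\int|\nabla_\eta f_s|^2e^{|\xi|/\sqrt t}\,d\mu\,ds\le C\tau^{-d/2}.
\]
By the Cauchy-Schwarz inequality, (\ref{delta}) and $\delta\le h^{(d+2)^2}$, the
last term is bounded in absolute value by
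\[
C\ell^{-d-1}\big(t^{1+d/2}\delta\big)^{1/2}\tau^{-d/4}\le Ct^{-d/2}h .
\]
Together with (\ref{smooth}), this shows that $|k-k_0|\le Ct^{-d/2}h^\alpha$. We
divide by $k_0\ge ct^{-d/2}$ and put $\alpha'=\alpha/(d+2)^2$, which gives the
second result.

\medskip
{\it There is $\alpha'=\alpha'(d,K)>0$, and for every $M$ there is $C=C(d,K,M)$,
such that for every antisymmetric Borel field with $\|\Omega\|\le K$
\begin{equation}
\left|\frac{P(z',t|z,0)}{P_0(z',t|z,0)}-1\right|\le
C\Big(\delta(t,x)+\frac1t\Big)^{\alpha'} \label{local}
\end{equation}
whenever $t\ge1$, $|y-x|\le M\sqrt t$ and $|u|,|v|\le M$.}

\medskip
No optimality is claimed for $\alpha'$. Since
$\delta\le C\sup\|\Omega-\Omega_0\|^2$, the error caused by a weak non-uniformity
does not accumulate in time. For a static field we have $\delta\to0$ as soon as
$R^{-d}\int_{|\xi|\le R}\|\Omega-\Omega_0\|^2d\xi\to0$ for $R\to\infty$. The
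density of \cite{CG} thus remains the exact long-time asymptotics after any
bounded change of the field, however strong or irregular, on a set of zero
spatial density.

\end{document}
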